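\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Fractal bodies invisible in a continuum of directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask in how many directions a body with a mirror surface can be invisible. Earlier constructions give finitely many. We construct a three-dimensional fractal body that is invisible in every horizontal direction. More generally, any smooth body in $\R^d$, $d\ge2$, can be made invisible in all directions parallel to any of countably many given hyperplanes, by deforming it slightly and adding countably many pieces with $C^1$ boundary and arbitrarily small total area. The set of directions of invisibility can also be given full packing dimension, so that a plane body can be invisible in uncountably many directions. Finally, the invisible trajectories of a body made of four pieces with $C^1$ boundary can form a set of full Hausdorff dimension $2d-2$.
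\end{abstract}

\begin{quote}
{\small {\bf Mathematics subject classifications:} 37C83, 78A05, 28A78}
\end{quote}

\begin{quote}
{\small {\bf Key words and phrases:} Billiards, invisible bodies, geometrical optics, Nikodym sets, Hausdorff and packing dimension.}
\end{quote}

\section{Introduction}

A mirror does not stop light; it only sends it elsewhere. One can therefore try to arrange mirrors around an object so that each ray is returned to the line along which it arrived, and an observer sees the background as if nothing were in the way. In geometrical optics this is a question about the billiard outside a body. The body is called invisible in a direction $v$ if almost every particle arriving with velocity $v$ makes finitely many reflections and then continues along its original line. The subject grew out of Newton's problem of minimal resistance \cite{AP} and is closely related to Ivrii's conjecture on periodic billiard orbits \cite{Gl,book}.

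No body is invisible in all directions \cite{PR11}, and the central question is how large the set of directions of invisibility can be. Plakhov and Roshchina \cite{PR13} obtained two directions in the plane and three in space by using \emph{fractal bodies}, made of infinitely many pieces. They asked for the maximal number of directions. Plakhov \cite{P18} obtained every finite set of directions in the plane whose angles are commensurable with $\pi$, and posed the further problem of finding the maximal dimension of the set of invisible trajectories. To our knowledge, no body invisible in infinitely many directions has been constructed in any dimension.

In this work we answer both questions for mirrors of class $C^1$, which is the meaning given to ``smooth'' in the study of the same problem in \cite{PR12}. The maximal number of directions is the continuum, in every dimension $d\ge2$. There is a fractal body in $\R^3$ invisible in \emph{every} horizontal direction, and it can contain any given bounded object. In $\R^d$ one can prescribe countably many hyperplanes of directions, and at the same time make the set of directions of invisibility have packing dimension $d-1$ in every open subset of the sphere (Theorem~\ref{t:main}). The maximal Hausdorff dimension of the set of invisible trajectories is $2d-2$, the dimension of the space of all lines, and four pieces are enough to attain it (Theorem~\ref{t:dim}).

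The earlier constructions give each direction its own exactly shaped mirrors, which cannot be done for uncountably many directions. We work instead with broken lines that obey the law of reflection only approximately. We make different groups of them hit different parts of the mirrors, correct the normals for each group separately, and repeat this on finer and finer scales. Three ideas are borrowed. The plan of compressing the reflected light, leading it around the body by small mirrors, and hiding these mirrors by the next generation is due to Plakhov \cite{P18}. Our compression is a form of the ``Venetian blind'' construction of Nikodym sets; see Falconer \cite{F86}. The normals are corrected as in Alberti's Lusin-type theorem for gradients \cite{Al}. The proofs below do not depend on the results of these papers.

Section~\ref{s:def} contains the definitions and a review of earlier results. The simpler construction, which gives Theorem~\ref{t:dim}, is presented in Section~\ref{s:dim}, and the main one in Section~\ref{s:main}. In Section~\ref{s:sum} we discuss the smoothness of the mirrors and some open questions.

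\section{Invisible trajectories and invisible bodies}\label{s:def}

Let $d\ge2$. The $(d-1)$-dimensional Hausdorff measure is called \emph{area} and is denoted by $|\cdot|$. A \emph{piece} is a compact domain in $\R^d$ bounded by a connected hypersurface of class $C^1$. A \emph{body} is a union of finitely many disjoint pieces, and we call it \emph{smooth} if their boundaries are of class $C^\infty$. A \emph{fractal body} is a bounded union of countably many disjoint pieces. The outer unit normal at a boundary point $y$ of a piece is denoted by $n(y)$. A body is \emph{flat at} $y$ if it coincides with a half-space near the boundary point $y$.

An oriented line is a pair $\ell=(v,x)$ with $v\in S^{d-1}$ and $x\in v^\perp$. A \emph{broken line} consists of an incoming half-line, finitely many segments and an outgoing half-line, which are its \emph{edges}. If $u^-\ne u^+$ are the unit directions of the edges before and after a vertex $y$, the \emph{bisector} at $y$ is
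$$
b(y)=\frac{u^+-u^-}{|u^+-u^-|}.
$$
The law of reflection reads $b(y)=n(y)$. A broken line is \emph{clear} for $B$ if its vertices lie on the boundaries of pieces of $B$, its edges are transversal to these boundaries at their ends, and they do not meet the closure of $B$ except at their ends. A \emph{billiard trajectory} is a clear broken line that obeys the law of reflection at every vertex. Since its edges avoid the closure, it is determined by its incoming half-line even when $B$ is fractal.

\begin{definition}
Let $B$ be a body or a fractal body.
\begin{itemize}
\item[(i)] A line $\ell$ is \emph{invisible} if there is a billiard trajectory with at least one reflection whose two half-lines lie on $\ell$ and have its orientation.
\item[(ii)] $B$ is \emph{invisible in the direction} $v$ if for almost every $x\in v^\perp$ the line $(v,x)$ is invisible or misses the closure of $B$.
\end{itemize}
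\end{definition}

Bodies invisible in one direction were found in \cite{AP}, and three-dimensional bodies invisible in two orthogonal directions in \cite{PR11}. Fractal bodies are used in \cite{PR13,P18} and, for invisibility from two points, in \cite{PR14}; see \cite{KPP} for a recent account. The families of invisible lines exhibited in these papers have dimension $d-1$. Approximate invisibility in most directions was achieved by Burdzy and Kulczycki \cite{BK}.

On the negative side, a plane body bounded by finitely many $C^1$ arcs has only finitely many directions of invisibility \cite{PR12}. Plakhov conjectured that the invisible lines of a piecewise $C^\infty$ body have measure zero \cite[Conjecture 8.2]{book}. Glutsyuk \cite{Gl} proved this for trajectories with four reflections and plane bodies with piecewise $C^4$ boundary.

A \emph{deformation} is a $C^1$ diffeomorphism $\Phi$ of $\R^d$ that is the identity outside a compact set. Its \emph{displacement} is $\sup|\Phi-\mathrm{id}|$ and its \emph{slope} is $\sup\|D\Phi-I\|$. If both are less than $\ve$, we speak of an \emph{$\ve$-deformation}. Two broken lines are \emph{$\delta$-close} if they have the same number of vertices, and corresponding vertices, as well as the directions of corresponding half-lines, differ by less than $\delta$.

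Clearness is stable. If $\Gamma$ is clear for a body $B$ and $\ve$ is small, then a broken line that is $\ve$-close to $\Gamma$ and has its vertices on $\Phi(\partial B)$, where $\Phi$ is an $\ve$-deformation, is clear for $\Phi(B)$. Indeed, near a vertex the boundary is a graph whose slope is less than that of the edges, and elsewhere the edges keep a positive distance from $B$. Likewise, if a ray first meets $B$ transversally, then the point of impact and the reflected ray depend continuously on the ray and on the deformation. Both facts hold uniformly over compact families.

\section{A set of invisible trajectories of full dimension}\label{s:dim}

A point of a mirror has only one normal, so rays that need different normals must hit different points. In this section we achieve this by giving up most of the rays at each step, on a scale so fine that the dimension does not drop.

\begin{lemma}\label{l:lusin}
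Let $I\subset\R^m$ be a coordinate cube with rational vertices, and let $G_1,G_2:I\times I\times[-\delta,\delta]^2\to\R^m$ be continuous, with $|G_j|\le\eta$. There are $C^1$ functions $f_1,f_2$ on $\R^m$ with $|f_j|\le\delta$ and $|\nabla f_j|\le C\eta$, where $C=C(m)$, and a compact set $K\subset I\times I$ of Hausdorff dimension $2m$ such that
\begin{equation}\label{e:grad}
\nabla f_j(y_j)=G_j\bigl(y_1,y_2,f_1(y_1),f_2(y_2)\bigr),\qquad j=1,2,\quad (y_1,y_2)\in K .
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta_k=2^{-k}\eta$, $f_j^0=0$ and $K_0=I\times I$. Suppose that we have smooth functions $f_j^k$ with $|f_j^k|\le(1-2^{-k})\delta$ and a finite union $K_k$ of equal rational cubes, on which the differences $g_j$ between the right and left sides of \eqref{e:grad} satisfy $|g_j|\le\eta_k$. Divide $K_k$ into equal rational cubes $A_\alpha$ so small that on $A_\alpha$ the function $g_j$ differs by less than $\eta_{k+1}/2$ from one of its values $g_{j\alpha}$.

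For each $\alpha$ choose a rational cube $J_\alpha$ with centre $z_\alpha$ and a common side $c$, so that the doubled cubes are disjoint and lie in $(0,1)^m$. Cutting off the linear functions $\langle g_{j\alpha},y-z_\alpha\rangle$ outside the doubled cubes, we get smooth $\Z^m$-periodic functions $h_j$ with $\nabla h_j=g_{j\alpha}$ on $J_\alpha$ and $|\nabla h_j|\le C\eta_k$. Let $1/p_k$ be a large integer divisible by all the denominators, and put
$$
f_j^{k+1}(y)=f_j^k(y)+p_kh_j(y/p_k),
$$
$$
K_{k+1}=\bigcup_\alpha\bigl\{(y_1,y_2)\in A_\alpha:\ y_1/p_k,\ y_2/p_k\in J_\alpha+\Z^m\bigr\}.
$$
On the part of $K_{k+1}$ in $A_\alpha$ the gradients have increased by $g_{j\alpha}$, while the functions have changed by $O(p_k)$. So the inductive assumptions hold for $k+1$ if $p_k$ is small. The functions converge in $C^1$, and the limits satisfy \eqref{e:grad} on $K=\bigcap K_k$.

Each cube of the $p_k$-grid that lies in $K_k$ contains, in its interior, exactly one cube of $K_{k+1}$, of side $cp_k$. Hence the volume $V_{k+1}=c^{2m}V_k$ of $K_{k+1}$ does not depend on $p_k$, and we may require $p_k^{1/k}\le V_{k+1}$ for $k\ge1$. The normalized Lebesgue measures on $K_k$ converge to a probability measure $\mu$ on $K$ that gives each of these grid cubes the mass $p_k^{2m}/V_k$. If $p_{k+1}\le r<p_k$, a ball of radius $r$ meets at most $C(r/p_{k+1})^{2m}$ cubes of the $p_{k+1}$-grid. Its measure is therefore at most $Cr^{2m}/V_{k+1}\le Cr^{2m-1/k}$. By the mass distribution principle, $K$ has dimension $2m$.
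\end{proof}

Now let $e_1,e_2$ be orthonormal vectors in $\R^d$. Consider the broken line that comes along the axis $\R e_1$, has the vertices
$$
P=-2e_1,\qquad Q=-2e_1+e_2,\qquad Q'=2e_1+e_2,\qquad P'=2e_1,
$$
and leaves along the same axis. At each vertex place a small smooth convex piece that is flat there, with normal equal to the bisector. The broken line becomes a billiard trajectory.

Near $Q$ and $Q'$ use coordinates $(y_1,t_1)$ and $(y_2,t_2)$, where $y_j\in\R^{d-1}$ runs along the face and $t_j$ along its normal. Given points $Q_j=(y_j,t_j)$, let $Q_1^*$ and $Q_2^*$ be their mirror images in the hyperplanes of the faces at $P$ and $P'$, respectively. These images are close to $-e_1$ and $e_1$. The line $\ell$ through them crosses the two faces at points $P_1$ and $P_2$. The broken line with vertices $P_1,Q_1,Q_2,P_2$ and half-lines on $\ell$ obeys the law of reflection at $P_1$ and $P_2$. Its bisector at $Q_j$ is proportional to $(-G_j,1)$, where $G_j(y_1,y_2,t_1,t_2)$ is continuous and vanishes at the origin.

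Apply Lemma~\ref{l:lusin} with a small cube centred at the origin and with small $\delta$ and $\eta$. Replace the faces at $Q$ and $Q'$ by the graphs of $f_1$ and $f_2$, cut off outside a fixed neighbourhood. For $(y_1,y_2)\in K$ and $t_j=f_j(y_j)$ the broken line obeys the law of reflection at all four vertices, and it is clear by stability. The line $\ell$ crosses the mirror images of the two graphs transversally at distinct points. Hence $(y_1,y_2)\mapsto\ell$ is a local $C^1$ diffeomorphism and preserves dimension. This proves the following result.

\begin{theorem}\label{t:dim}
For every $d\ge2$ there is a body in $\R^d$, consisting of four pieces, whose invisible lines with four reflections form a set of Hausdorff dimension $2d-2$.
\end{theorem}

\section{A body invisible in a continuum of directions}\label{s:main}

We must now retain almost all the rays of each direction, so a different way of separating them is needed. Rays parallel to a hyperplane and reflected at a single point remain in a hyperplane. By tilting small facets of the surface we make all these hyperplanes cross a given screen in a set of small area. This leaves room for separating the rays, and it also allows the mirrors that catch them to be small.

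Until we pass to the limit, all bodies and deformations in this section are of class $C^\infty$. A deformation or a quantity is called \emph{small} if it can be made smaller than any bound prescribed at that point of the argument.

\subsection{Sets of lines}\label{ss:lines}

Fix a closed ball $\Omega$ centred at the origin; all our bodies lie in its interior. Let $\LL\subset\R^d\times\R^d$ be the compact space of lines $(v,x)$ that meet $\Omega$. The \emph{reversal} of $\ell=(v,x)$ is $-\ell=(-v,x)$. For $X\subset\LL$, let $m_v(X)$ be the outer area of the slice $X_v=\{x:(v,x)\in X\}$.

A \emph{great sphere} is the set of unit vectors in a hyperplane through the origin; for $d=2$ it is a pair of opposite vectors. In Subsections \ref{ss:lines}--\ref{ss:schemes} we fix a union $E$ of finitely many great spheres and, unless otherwise stated, consider only the set $\LL_E$ of lines with directions in $E$. The \emph{size} of a set $X$ is
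$$
\|X\|=\sup_{v\in E}m_v(X).
$$

\begin{lemma}\label{l:size}
\begin{itemize}
\item[(a)] The lines meeting a set $Z\subset\R^d$ form a set of size at most $|Z|$.
\item[(b)] For a compact set $X\subset\LL$, the function $v\mapsto m_v(X)$ is upper semicontinuous on $S^{d-1}$. If $\|X\|<\ve$, then some neighbourhood of $X$ has size less than $\ve$.
\item[(c)] For any $\delta,\ve>0$ there is a finite family of disjoint compact sets of diameter less than $\delta$, invariant under reversal, that covers $\LL_E$ except for a set of size less than $\ve$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Orthogonal projection does not increase area.

(b) Let $v_k\to v$, and identify $v_k^\perp$ with $v^\perp$ by rotations tending to the identity. The $v_k$-slices of the $1/k$-neighbourhoods of $X$ eventually lie in any given neighbourhood of $X_v$. So the upper limit of their areas is at most $m_v(X)$. This gives the first claim and, since $E$ is compact, the second.

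(c) Cover $\LL$ by a finite family of open balls of diameter less than $\delta$ that is invariant under reversal. Their boundary spheres meet every slice in a null set. By (b) we can remove a symmetric open neighbourhood of these spheres of size less than $\ve$. Group the remaining lines according to the balls that contain them.
\end{proof}

The sets in (c) are called \emph{cells}. To \emph{cut a set into cells} is to replace it by its intersections with them. Whenever we \emph{discard} some lines, we discard their reversals too, which at most doubles the size. If the set to be discarded is compact, we discard an open neighbourhood of nearly the same size. In this way the remaining sets always stay compact.

If $\ell$ first meets the body transversally, we write $P(\ell)$ for the point of impact and $\rho(\ell)$ for the whole closed half-line reflected there, ignoring further collisions. A flat mirror maps a parallel beam isometrically to a parallel beam, which gives the following fact.
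\begin{itemize}
\item[$(*)$] If the body is flat at $P(\ell)$ and $\rho(\ell)$ crosses a hyperplane $\Pi$ transversally at $Q(\ell)$, then for fixed $v$ the map $x\mapsto Q(v,x)$ is locally an affine bijection $v^\perp\to\Pi$ whose inverse does not increase distances.
\end{itemize}

\subsection{Separating the reflected rays}

\begin{lemma}\label{l:facets}
Let $B$ be a smooth body, $W\subset\R^d$ an open set and $\ve>0$. There is $\tau>0$ with the following property. For every field $\nu$ of unit vectors on $W\cap\partial B$ with $|\nu-n|<\tau$, continuous or not, and every $r>0$, there is an $\ve$-deformation $\Phi$ supported in $W$ such that $W\cap\Phi(\partial B)$ consists of a set of area less than $\ve$ and finitely many disjoint closed discs of radii less than $r$. The body $\Phi(B)$ is flat at all points of these discs. Each disc is centred at a point $y\in\partial B$ and is orthogonal to $\nu(y)$.
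\end{lemma}

\begin{proof}
Take a small $\kappa>0$ and $\tau=\kappa^2$. By Vitali's covering theorem, finitely many disjoint closed balls in $W$, centred on $\partial B$ and of arbitrarily small radii, cover $W\cap\partial B$ up to area $\kappa$. Consider one of them, with centre $y$ and radius $s$. In it, $\partial B$ is a graph $t=f(z)$ over the hyperplane through $y$ orthogonal to $\nu(y)$, with $|\nabla f|\le2\tau$ and $|f|\le2\tau s$. Take a cutoff $\chi$ supported in the ball, equal to $1$ on the concentric ball of radius $(1-\kappa)s$, with $|\nabla\chi|\le2/(\kappa s)$. Put $\Phi(z,t)=(z,t-\chi(z,t)f(z))$.

The slope is at most $6\kappa$, and the new body is flat along the disc of radius $(1-2\kappa)s$. The area outside all such discs is at most $\kappa+C\kappa|\partial B|$, where $C=C(d)$.
\end{proof}

For $y\in\partial B$ let $\sigma_y$ be the linear reflection in $n(y)^\perp$. The \emph{fan} $F(y)$ is the union of the hyperplanes $y+\sigma_yH$, where $H$ runs over the hyperplanes that define $E$. It contains every ray reflected at $y$. A \emph{screen} is a compact subset of a finite union of affine hyperplanes.

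\begin{lemma}\label{l:fans}
Let $B$ be a smooth body, $W$ an open set, $S$ a screen and $\ve>0$. There are an $\ve$-deformation $\Phi$ supported in $W$ and a compact set $K\subset W\cap\Phi(\partial B)$, at whose points $\Phi(B)$ is flat, such that
$$
\bigl|(W\cap\Phi(\partial B))\setminus K\bigr|<\ve,\qquad \Bigl|S\cap\bigcup_{y\in K}F(y)\Bigr|<\ve .
$$
Here the fans are those of $\Phi(B)$.
\end{lemma}

\begin{proof}
First suppose that there is only one hyperplane $H$, with unit normal $h$, and that $S$ lies in one hyperplane $\Pi$. Apply Lemma~\ref{l:facets} with normals in general position, and then shrink $W$ at the cost of a small area. We may thus assume that $W\cap\partial B$ lies in a compact set $A\subset\partial B$ such that, for $y\in A$,
$$
\langle h,n(y)\rangle\ne0,\qquad y\notin\Pi,\qquad F(y)\ \text{is not parallel to}\ \Pi .
$$
Let $\tau$ be given by Lemma~\ref{l:facets} for this body.

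For $y_0\in A$, the set $\Lambda=F(y_0)\cap\Pi$ is an affine subspace of codimension two that does not contain $y_0$. For $y$ near $y_0$, let $h(y)$ be the unit normal of the hyperplane through $y$ and $\Lambda$, chosen continuously with $h(y_0)=\sigma_{y_0}h\ne h$. The reflection with normal
$$
\nu(y)=\pm\frac{h-h(y)}{|h-h(y)|}
$$
takes $h$ to $h(y)$. For the right choice of sign $\nu(y_0)=n(y_0)$, so $|\nu-n|<\tau$ near $y_0$.

Cover $A$ by finitely many such neighbourhoods. We obtain subspaces $\Lambda_1,\dots,\Lambda_N$ and a field $\nu$ with $|\nu-n|<\tau$ such that the fan of a mirror with normal $\nu(y)$ at $y$ contains some $\Lambda_i$ and makes an angle with $\Pi$ that is bounded away from zero. Apply Lemma~\ref{l:facets} to $\nu$, and let $K$ be the union of the discs. The fan at a point of a disc is a translate, by less than $r$, of the fan at its centre. It therefore meets $\Pi$ within distance $Cr$ of some $\Lambda_i$. The area covered in $S$ is at most $C'r$, with $C'$ independent of $r$, and it remains to take $r$ small.

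In general, treat the finitely many pairs $(H,\Pi)$ one after another. The subset of $S\cap\Pi$ obtained for one pair is compact and has small area, so it has a relatively open neighbourhood $O$ of small area. By compactness, the hyperplanes $y+\sigma_yH$ still meet $S\cap\Pi$ only in $O$ when $y$ ranges over the part of the surface in a small neighbourhood $W'\subset W$ of $K$, even after a further small deformation. Use $W'$ in place of $W$ for the next pair. The lost areas add up to a small total.
\end{proof}

The \emph{trace} of a set $X$ of lines on a screen $S$ is $S\cap\bigcup_{\ell\in X}\rho(\ell)$. It is compact if $X$ is compact. Disjoint traces of compact sets remain disjoint under small deformations.

\begin{lemma}\label{l:sep}
Let $X_1,\dots,X_N\subset\LL_E$ be disjoint compact sets of lines that first meet a smooth body $B$ transversally. Let $W$ be a neighbourhood of the set of their points of impact, and $S$ a screen disjoint from this set. After a small deformation supported in $W$, and after discarding a set of small size, the body is flat at all points of impact, and the traces of $X_1,\dots,X_N$ on $S$ are pairwise disjoint and have small total area.
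\end{lemma}

\begin{proof}
Two different lines with the same point of impact have reflected rays that meet only at that point, which is not in $S$. By compactness there is $\delta>0$ such that
\begin{equation}\label{e:near}
\rho(\ell)\cap\rho(\ell')\cap S=\emptyset\quad\text{if }\ \ell\in X_i,\ \ell'\in X_j,\ i\ne j,\ |P(\ell)-P(\ell')|<\delta,
\end{equation}
both for $B$ and for all sufficiently small deformations of $B$.

Apply Lemma~\ref{l:facets} with $\nu=n$ to get discs $D_1,\dots,D_q$ of radii less than $\delta/4$. Discard the lines whose points of impact lie outside the discs; by Lemma~\ref{l:size}(a) their size is small. Let $Y_k$ be the set of remaining lines with impact in $D_k$, and choose disjoint neighbourhoods $W_k\subset W$ of the discs.

For $k=1,\dots,q$ in turn, do the following with a number $\ve'\ll q^{-2}$. Apply Lemma~\ref{l:fans} in $W_k$, and discard the lines of $Y_k$ whose new points of impact lie outside $K$. Their size is less than $\ve'$, and the trace $T_k$ of $Y_k$ now has area less than $\ve'$. For $l>k$ the disc $D_l$ has not yet been changed, so it reflects each parallel beam isometrically. Hence the lines of $Y_l$ whose reflected rays meet $T_k$ form a compact set of size less than $\ve'$. Discard them. Take all later deformations so small that the traces of the sets $Y_l$, $l>k$, remain disjoint from $T_k$. These deformations do not change $T_k$.

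At the end, the traces of $Y_1,\dots,Y_q$ are disjoint, their total area is less than $q\ve'$, and the size discarded in this process is $O(q^2\ve')$. Within one set $Y_k$ the points of impact are less than $\delta$ apart, so \eqref{e:near} applies. Thus the traces of the sets $X_i$ are disjoint.
\end{proof}

\subsection{Approximate trajectories}\label{ss:schemes}

\begin{definition}
Let $B$ be a smooth body. A \emph{detour} of a line $\ell$ is a clear broken line with vertices
$$
P,\ Q,\ R_1,\dots,R_q,\ Q',\ P'\qquad(q\ge1)
$$
whose half-lines lie on $\ell$ and have its orientation. We require the law of reflection at the \emph{outer} vertices $P,P'$, and the inequality $|u^+-u^-|>1$ at the other, \emph{inner}, vertices. The points $R_i$ are called \emph{relays}. The \emph{defect} of the detour is the maximum of $|b-n|$ over its inner vertices.
\end{definition}

The vertices other than the relays are determined by $\ell$ and $B$: we have $P=P(\ell)$, the point $Q=Q(\ell)$ is the next point of $B$ on $\rho(\ell)$, and $P'=P(-\ell)$, $Q'=Q(-\ell)$. Reversing a detour does not change its bisectors. If the defect is less than $1/100$, then
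\begin{equation}\label{e:angle}
|\langle u^\pm,n\rangle|>0.49\quad\text{at every inner vertex.}
\end{equation}

\begin{definition}
A \emph{channel} is a compact set of lines that either all miss $B$ (a \emph{free} channel), or all have detours with the same relays, $B$ being flat at all their vertices. A \emph{scheme} on $B$ is a finite family of disjoint channels, invariant under reversal of lines and detours, in which no outer vertex of any detour is an inner vertex of any detour. Its defect is the largest defect of its detours.
\end{definition}

These conditions are open. The channels of a scheme can be enlarged to neighbourhoods, in $\LL_E$ or in $\LL$, and the relays can be moved slightly along the surface. A scheme also survives a small deformation that is the identity near the inner vertices, provided that the body stays flat at the outer ones. In each case the detours and the defect change little.

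Suppose that we pass from a scheme on $B$ to a scheme on a body containing $\Phi(B)$. A line of the old scheme is \emph{$\delta$-kept} if it belongs to the new scheme and one of the following holds: it is free in both; or its two detours are $\delta$-close, and each new vertex lies on the $\Phi$-image of the piece that carried the old vertex.

The first proposition reduces the defect.

\begin{proposition}\label{p:correct}
There is a constant $M$, depending only on $\Omega$, with the following property. Let $0<\kappa<1$, and let a scheme on $B$ have defect less than $\eta$, where $\eta\le\kappa/100$. For any $\delta,\ve,\eta'>0$ there are a deformation $\Phi$, with displacement less than $\delta$ and slope at most $6\eta/\kappa$, and a scheme on $\Phi(B)$ such that
\begin{itemize}
\item[(a)] its defect is less than $\eta'$;
\item[(b)] its inner vertices form a set of area less than $\ve$;
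\item[(c)] the lines of the old scheme that are not $\delta$-kept have size at most $M\kappa$.
\end{itemize}
\end{proposition}

\begin{proof}
Free channels are not affected by a small displacement, so we consider only the others.

\emph{Step 1: separation.} Cut the channels into cells so small that, within a cell, the bisector at each inner vertex differs by less than $\eta'/2$ from one of its values, and the points $Q(\ell)$ lie on faces in a single hyperplane, with the same normal. Give each pair of opposite cells its own relays, by moving the old ones slightly along their flat faces so that all become distinct. Discard the lines for which $Q(\ell)$ is a relay. By $(*)$ there are finitely many of them in each direction, so the loss is small.

Let $S$ be a compact neighbourhood in $\partial B$ of all the points $Q(\ell)$, consisting of flat points and containing no outer vertex. Apply Lemma~\ref{l:sep} to the cells and this screen, with a deformation supported away from $S$ and from the relays.

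The inner vertices now form finitely many disjoint compact sets $Z_\alpha$ of small total area: the sets $Q(C)$, where $C$ is a cell, and the single relays. Near $Z_\alpha$ the body is a half-space with normal $n_\alpha$. The bisectors at the points of $Z_\alpha$ differ by less than $2\eta'/3$ from a unit vector $b_\alpha$, with $|b_\alpha-n_\alpha|<\eta$. So $b_\alpha$ is proportional to $n_\alpha-g_\alpha e_\alpha$, where $e_\alpha\perp n_\alpha$ is a unit vector and $0\le g_\alpha\le2\eta$.

\emph{Step 2: corrugation.} Take a smooth $1$-periodic function $\psi$ with
$$
\psi(t)=t\ \text{ for }|t|\le(1-\kappa)/2,\qquad|\psi|\le1,\qquad|\psi'|\le2/\kappa .
$$
Choose points $z_\alpha\in Z_\alpha$ and cutoffs $\chi_\alpha$ equal to $1$ near $Z_\alpha$. Let their supports be disjoint, contain no outer vertex, and lie in the regions where the body is the above half-space. For large $\lambda$ put $\theta_\alpha(y)=\lambda\langle y-z_\alpha,e_\alpha\rangle$ and deform the body by
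$$
y\mapsto y+\sum_\alpha\chi_\alpha(y)\,\frac{g_\alpha}{\lambda}\,\psi(\theta_\alpha(y))\,n_\alpha .
$$
The displacement is at most $2\eta/\lambda$, and for large $\lambda$ the slope is at most $5\eta/\kappa\le1/20$. The relays stay fixed. Near $Z_\alpha$ the new body is flat, with normal exactly $b_\alpha$, wherever the distance from $\theta_\alpha$ to $\frac12+\Z$ exceeds $\kappa/2$. This includes the relays.

Discard the lines with $Q(\ell)\in Z_\alpha$ for which the distance from $\theta_\alpha(Q(\ell))$ to $\frac12+\Z$ is less than $\kappa$. For any other line, \eqref{e:angle} shows that $\rho(\ell)$ meets the new surface within $5\eta/\lambda$ of $Q(\ell)$. The value of $\theta_\alpha$ changes by at most $5\eta<\kappa/2$, so the normal at the new vertex is $b_\alpha$.

The new broken lines are clear for large $\lambda$. Near the outer vertices nothing has changed. Near an inner vertex the surface is a graph of slope at most $1/20$, while the edges satisfy \eqref{e:angle}. Elsewhere the edges were at a positive distance from the body. The vertices and bisectors change by $O(1/\lambda)$, so we obtain a scheme that satisfies (a) and (b).

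\emph{Step 3: the loss.} Split each cell into finitely many compact sets $Y$ according to the hyperplane of the face containing $P(\ell)$. Fix $v\in E$. By $(*)$, on the slice $Y_v$ the function $x\mapsto\theta_\alpha(Q(v,x))$ is affine, with gradient of length at least $\lambda$. On a straight line parallel to this gradient, the condition for discarding is periodic, with period at most $1/\lambda$, and holds on at most the fraction $2\kappa$ of each period. A period that meets $Y_v$ lies in the $1/\lambda$-neighbourhood of $Y_v$. So the discarded part of $Y_v$ has at most $2\kappa$ times the area of this neighbourhood.

The sets $Y$ are disjoint and compact. For large $\lambda$, therefore, these neighbourhoods are disjoint for every $v$, and they lie in a ball of fixed radius. Summing over $Y$, and adding the reversals and the small losses of Step 1, we get (c).
\end{proof}

The second proposition extends a scheme to nearly all lines.

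\begin{proposition}\label{p:extend}
Let a scheme on $B$ have defect less than $\eta\le1/100$, and let its inner vertices form a set of area less than $\ve$. For any $\delta>0$ there are a $\delta$-deformation $\Phi$, a smooth body $D$ disjoint from $\Phi(B)$, and a scheme on $\Phi(B)\cup D$ such that
\begin{itemize}
\item[(a)] $D$ lies in the $\delta$-neighbourhood of $B$, and $|\partial D|<\delta$;
\item[(b)] the defect of the new scheme is less than $\eta$;
\item[(c)] the lines of $\LL_E$ outside the new scheme have size less than $2\ve$;
\item[(d)] the lines of the old scheme that are not $\delta$-kept have size less than $\ve$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: sorting the lines.} Enlarge the channels slightly, so that the compact set $Z$ of inner vertices still has area less than $\ve$. Let $N$ be the compact set of lines that meet $Z$ or are tangent to $\partial B$. By Lemma~\ref{l:size}(a) and Sard's theorem, $\|N\|<\ve$.

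Cut $\LL_E$ into cells so small that a cell meeting an original channel lies in its enlargement, and the union of the cells meeting $N$ has size less than $\ve$. Replace each original channel by the union of the cells that meet it, and call the result an \emph{old channel}. Among the other cells, discard those that meet $N$. This is the only loss in the proof that is not small, and it involves no line of the original scheme.

The remaining lines are not tangent to $\partial B$, so they split into two compact sets. Those that miss $B$ form a new free channel. The others form a set $X=-X$ of lines that first meet $B$ transversally, outside $Z$.

\emph{Step 2: catching the reflected rays.} Let $A$ be the union of all edges of old detours that join two inner vertices. It is compact and $A\cap B\subset Z$. For $\ell\in X$ we thus have $P(\ell)\notin A$. So we can place a little disc across $\rho(\ell)$, orthogonal to it, close to $P(\ell)$ and disjoint from $A\cup B$. The reflected rays of all nearby lines reach the interior of this disc without meeting $B$, at an angle less than $\pi/6$ to its normal. Cut $X$ into cells $X_i$, each served by one such disc $S_i$. The discs may intersect each other.

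Apply Lemma~\ref{l:sep} to the cells $X_i$ together with the old channels that are not free, and to the screen $\bigcup S_i$. Take for $W$ a neighbourhood of the points of impact whose closure misses $Z$. For $\ell\in X_i$ let $Q(\ell)$ be the point where $\rho(\ell)$ crosses $S_i$. The compact sets $Q(X_i)$ are disjoint and have small total area. Moreover, $Q(X_i)$ is not met by the reflected rays of the other cells or of the old channels. It is also disjoint from $A$, which has moved only slightly.

Take a fine cubical grid in the hyperplane of $S_i$, and discard the lines of $X_i$ for which $Q(\ell)$ lies on the boundary of a cube. By $(*)$ they form a compact set of size zero. For each cube that meets $Q(X_i)$ take a \emph{plate}: a smooth convex piece lying over the open cube, on the far side of the hyperplane, thinner than the side of the cube, and flat at the points $Q(\ell)$ in the cube.

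If the grids are fine, the plates are disjoint from each other, from the deformed body, from $A$, and from the reflected rays of the other cells and of the old channels. Their total area is small. They do not obstruct the segments $P(\ell)Q(\ell)$ of their own cell, which arrive from the front. Discard all lines that meet a plate; by Lemma~\ref{l:size}(a) the loss is small. Let $B'$ be the deformed body together with the plates. The remaining old detours are clear for $B'$.

\emph{Step 3: leading the rays around the body.} Let $\ell$ be a remaining line of $X$. Reflect $\rho(\ell)$ and $\rho(-\ell)$ in the plates at $Q(\ell)$ and $Q(-\ell)$, and choose a point close to the plate on each of the two resulting rays. Join these points by a polygonal path in the complement of $B'$ with all its vertices close to $B'$. For this, follow the straight segment between them and go around each piece that it meets inside a thin outer collar. The collar is connected because the boundary of the piece is connected.

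We have obtained a path from $Q(\ell)$ to $Q(-\ell)$, and its intermediate vertices will be the relays. If $|u^+-u^-|\le1$ at such a vertex $y$, replace $y$ by the two vertices $y+su^-$ and $y-su^+$, with $s>0$ small. After this, $|u^+-u^-|>1$ at all relays. The same inequality holds at $Q(\pm\ell)$, where the incidence is nearly normal and $b=n$.

When $\ell$ and the relays vary slightly, the path still avoids $B'$, these inequalities persist, and all bisectors change by less than $\eta/4$. So we can cut $X$ into cells and assign such relays to each pair of opposite cells. Move the new relays slightly so that they are distinct, and none of them lies on a segment joining two other relays, old or new.

Next discard the lines, of all channels and cells, for which a new relay lies on an edge that does not end at it, or on the line itself if it is free. This set is compact. It contains finitely many lines in each direction, as we check for each type of edge.
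\begin{itemize}
\item Edges joining two relays have just been dealt with.
\item Only one line of a given direction passes through a given point.
\item The edges $PQ$ locally form a parallel beam, so those through a given point are isolated.
\item If an edge $QR_1$ passes through a point $R\ne R_1$, then $Q$ is the first point of $B'$ beyond $R_1$ on the ray from $R_1$ through $R$. By $(*)$, finitely many lines of a given direction have this vertex $Q$.
\end{itemize}
The edges at $Q'$ are covered by reversal. Hence the loss is small.

Finally, put at each new relay a tiny smooth convex piece that is flat there, with normal equal to the bisector for one of the lines of its cell. The edges ending at the relay leave this piece on the front side. All other edges, and the free lines, are at a positive distance from the relay and miss the piece. Let $D$ consist of these pieces and the plates.

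The cells of $X$ are now channels with defect less than $\eta$. All outer vertices lie in $W\cap\Phi(\partial B)$, whereas the inner ones lie close to $Z$ or on $D$. So we have a scheme, and (a)--(d) hold.
\end{proof}

\subsection{The limiting body}\label{ss:limit}

Let $B_0$ be a smooth body whose $1$-neighbourhood lies in the interior of $\Omega$, and equip it with the empty scheme. Fix $0<\gamma\le1/200$ and $0<\delta_0<1$, and put $\eta_k=4^{-k}\gamma$. We construct smooth bodies $B_k$, numbers $\delta_k$, and schemes on $B_k$ with defect less than $\eta_k$. The set of lines of the $k$th scheme is denoted by $G_k\subset\LL$.

At step $k\ge1$ choose any finite union $E_k$ of great spheres; the choice may depend on the previous steps. Restrict the scheme on $B_{k-1}$ to the directions in $E_k$. Apply Proposition~\ref{p:correct} with $\kappa=\ve=2^{-k}$, $\eta=\eta_{k-1}$ and $\eta'=\eta_k$, and then Proposition~\ref{p:extend}, taking $\delta$ small in both. We get a body
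$$
B_k=\Phi_k(B_{k-1})\cup D_k
$$
in the $\frac12\delta_{k-1}$-neighbourhood of $B_{k-1}$, with $|\partial D_k|<\delta_{k-1}$. The deformation $\Phi_k$ has displacement less than $\frac12\delta_{k-1}$ and slope at most $25\gamma\,2^{-k}$. Enlarge the channels of the resulting scheme to compact neighbourhoods in $\LL$. This defines $G_k$.

Let $N_k$ consist of the lines of $\LL$ that are not interior to $G_k$, and the lines of $G_{k-1}$ that are not $\frac12\delta_{k-1}$-kept. Detours depend continuously on the line, so the complement of $N_k$ is open and $N_k$ is compact. By the two propositions and Lemma~\ref{l:size}(b),
$$
U_k=\bigl\{v\in S^{d-1}:\ m_v(N_k)<(M+4)2^{-k}\bigr\}
$$
is an open set containing $E_k$.

To finish the step, use compactness to choose $0<\delta_k\le\delta_{k-1}/4$ such that:
\begin{itemize}
\item[(A)] the free lines of $G_k$ are at distance greater than $\delta_k$ from $B_k$;
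\item[(B)] if the vertices of a detour of the $k$th scheme are moved by at most $\delta_k$, with the directions of the half-lines fixed, then the segments still have positive length, $u^+\ne u^-$ at each vertex, and every point of an edge that is farther than $1/k$ from its ends is at distance greater than $\delta_k$ from $B_k$.
\end{itemize}

The displacements and slopes are summable. Hence the maps
$$
\Psi_k=\lim_{j\to\infty}\Phi_j\circ\dots\circ\Phi_{k+1}
$$
exist as limits in $C^1$. Their slopes are at most $50\gamma\,2^{-k}<1$, so they are $C^1$ diffeomorphisms. Since $\Psi_k(B_k)$ is the disjoint union of $\Psi_{k-1}(B_{k-1})$ and $\Psi_k(D_k)$, the set
$$
B=\bigcup_{k\ge0}\Psi_k(B_k)=\Psi_0(B_0)\cup\bigcup_{k\ge1}\Psi_k(D_k)
$$
is a fractal body. We have $\sum_{j\ge k}\frac12\delta_j<\delta_k$, and therefore
\begin{equation}\label{e:closure}
\text{the closure of $B$ lies in the $\delta_k$-neighbourhood of $B_k$, for every $k$.}
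\end{equation}

\begin{proposition}\label{p:limit}
The fractal body $B$ is invisible in every direction that belongs to $U_k$ for all large $k$.
\end{proposition}

\begin{proof}
Let $v$ be such a direction. Lines outside $\LL$ miss the closure of $B$. By the Borel--Cantelli lemma, almost every line $\ell\in\LL$ of direction $v$ lies outside $N_k$ for all large $k$. Thus, from some step on, $\ell$ belongs to every scheme and is kept at every step. If it is free, it misses the closure of $B$ by (A) and \eqref{e:closure}.

Otherwise its detours $\Gamma_k$ converge to a broken line $\Gamma$ with half-lines on $\ell$. The vertices of $\Gamma$ are within $\delta_k$ of those of $\Gamma_k$. By (B), its segments and bisectors are well defined. Each interior point of an edge is farther than $1/k$ from the ends of the edge when $k$ is large. By (B) and \eqref{e:closure}, it is not in the closure of $B$.

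Fix a large $k$. For $j>k$, a given vertex of $\Gamma_j$ lies on the boundary of the image of a fixed piece of $B_k$ under $\Phi_j\circ\dots\circ\Phi_{k+1}$. These maps converge in $C^1$. So the limiting vertex lies on the boundary of a piece of $B$, and the normals converge to the normal there. The bisectors also converge and the defects tend to zero. Hence $b=n$ at every vertex of $\Gamma$, which also implies transversality. Thus $\Gamma$ is a billiard trajectory and $\ell$ is invisible.
\end{proof}

It remains to choose the sets $E_k$.

\begin{theorem}\label{t:main}
Let $d\ge2$, let $B_0\subset\R^d$ be a smooth body, let $H_1,H_2,\dots$ be hyperplanes through the origin, and let $\ve>0$. There is a fractal body $B$ in the $\ve$-neighbourhood of $B_0$, consisting of an $\ve$-deformation of $B_0$ and countably many further pieces of total boundary area less than $\ve$, such that
\begin{itemize}
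\item[(i)] $B$ is invisible in every direction parallel to one of the hyperplanes $H_i$;
\item[(ii)] in every nonempty open subset of $S^{d-1}$, the directions of invisibility of $B$ form a set of packing dimension $d-1$, and of the cardinality of the continuum.
\end{itemize}
\end{theorem}

\begin{proof}
The bounds involving $\ve$ hold if $\gamma$ and $\delta_0$ are small. We include in $E_k$ the great spheres of $H_1,\dots,H_k$. Since $E_k\subset U_k$, Proposition~\ref{p:limit} gives (i).

For (ii), take a dense sequence $w_1,w_2,\dots$ in $S^{d-1}$. Along with the bodies we construct finite families $\mathcal C_k$ of closed spherical caps contained in $U_k$, starting with $\mathcal C_0=\emptyset$. Before step $k$, choose $s_k\in(0,1/k)$ so small that the interior of each cap of $\mathcal C_{k-1}$ contains at least $s_k^{1/k-(d-1)}$ points at mutual distances at least $3s_k$. Add to $E_k$ a great sphere through each of these points, and one through $w_k$. After step $k$, form $\mathcal C_k$ from caps centred at all these points and at $w_k$, of radii at most $s_k$, and contained in $U_k$. A cap centred at a point chosen in $\Delta\in\mathcal C_{k-1}$ is taken inside $\Delta$ and is called a child of $\Delta$.

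For $\Delta\in\mathcal C_k$, let $K(\Delta)$ be the intersection over $j>k$ of the unions of its descendants in $\mathcal C_j$. This is a nonempty compact subset of $\Delta$. It lies in $U_j$ for all $j\ge k$, so it consists of directions of invisibility.

Every nonempty relatively open subset of $K(\Delta)$ contains $K(\Delta')$ for some descendant $\Delta'$. For all large $j$ it therefore contains at least $s_j^{1/j-(d-1)}$ points at mutual distances at least $s_j$, and so it has upper box dimension $d-1$. By Baire's theorem, every countable cover of $K(\Delta)$ by closed sets has a member of upper box dimension $d-1$. This means that $K(\Delta)$ has packing dimension $d-1$ \cite[Chapter 3]{Fbook}. Being compact and uncountable, it has the cardinality of the continuum. Finally, every nonempty open subset of the sphere contains the cap centred at some $w_k$.
\end{proof}

\begin{remark}
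For $d=3$, with $B_0$ a ball and $H_1$ the horizontal plane, we get a fractal body invisible in every horizontal direction. In any dimension, (i) covers every countable set of directions.
\end{remark}

\begin{remark}
If $K_1$ and $K_2$ are compact convex bodies and $K_1$ lies in the interior of $K_2$, one can choose $B_0$ and $\ve$ so that $K_1\subset B\subset K_2$. For finitely many directions, this is the extension of the theorem of \cite{P18} to arbitrary angles, convex bodies and dimensions that was anticipated there.
\end{remark}

\section{Summary}\label{s:sum}

We have shown that a fractal body can be invisible in a continuum of directions, including all directions parallel to a hyperplane, and that the set of invisible trajectories can have the largest possible Hausdorff dimension. In the plane, infinitely many pieces are necessary for the first result \cite{PR12}.

Our mirrors are of class $C^1$, and the construction gives no better smoothness. Some irregularity is to be expected. If a fractal body has only flat mirrors, then for each direction of invisibility $v$ a set of lines of positive area is reflected by one and the same sequence of hyperplanes. The composition of these reflections preserves each of the lines, so it is a translation along $v$. The translation is nonzero, because the broken path is longer than the straight one. There are countably many sequences, and hence at most countably many directions. For a plane body bounded by countably many analytic arcs, uncountably many directions would force one composition of reflections to be the identity on an open set of lines, by the uniqueness theorem for analytic functions. This is what Plakhov's conjecture forbids.

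Several questions remain open. Our set of directions has full packing dimension, but we only know that its Hausdorff dimension is at least $d-2$. Can it be larger? Lemma~\ref{l:fans} uses the fact that the fans are flat; is there a body in $\R^3$ invisible in all directions of a small circle on the sphere? Can a fractal body with $C^2$ mirrors have uncountably many directions of invisibility? Finally, we do not obtain a set of invisible lines of positive measure. By Theorem~\ref{t:dim}, however, if such sets are impossible for $C^1$ mirrors, this cannot be proved by bounding their dimension.

\end{document}
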